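\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks]{hyperref}
\allowdisplaybreaks

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\NjA}{\mathfrak{NjA}}
\newcommand{\calo}{\mathcal{O}}
\newcommand{\bfk}{\mathbf{k}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\rmH}{\mathrm{H}}
\newcommand{\ot}{\otimes}
\newcommand{\lf}{{\ast}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}

\title[The minimal model for Nijenhuis algebras]{A short proof of the minimal
model theorem for Nijenhuis associative algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Song, Wang, Zhang and Zhou introduced a dg operad $\NjA_\infty$ and showed that
it is the minimal model of the operad $\NjA$ for Nijenhuis associative algebras.
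We give a short and self-contained proof of their theorem, valid in any
characteristic. The differential is identified with the remainder of a
polynomial division, which explains why its square vanishes. The homology is
computed by writing trees in postfix notation: the lexicographic order then
filters $\NjA_\infty$ with quotients that are complexes of subsets of finite sets.
\end{abstract}

\subjclass[2020]{18M70, 18M65, 17B38}
\keywords{Homotopy Nijenhuis associative algebra, minimal model, Nijenhuis
operator, operad, postfix notation}

\maketitle
\tableofcontents

\section*{Introduction}

A linear endomorphism $P$ of an associative algebra is called a Nijenhuis
operator when
\[
P(a)P(b)=P\big(P(a)b+aP(b)-P(ab)\big)
\]
for all $a,b$. The identity goes back to the work of Nijenhuis \cite{Nij51} in
differential geometry. Its associative form is due to Cari\~nena, Grabowski and
Marmo \cite{CGM00}, who used it to produce deformations of the product that are
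trivialized by $\Id+\lambda P$.

Both the homotopy version of an algebraic structure and the $L_\infty$-algebra
controlling its deformations can be read off from a minimal model of its operad.
The Nijenhuis relation is cubic, so Koszul duality \cite{GK94} does not supply
such a model. Song, Wang, Zhang and Zhou \cite{SWZZ24} wrote down a dg operad
$\NjA_\infty$ and proved that it is the minimal model of the operad $\NjA$ for
Nijenhuis associative algebras; the Lie case followed in \cite{SWZZ25}.

The proof in \cite{SWZZ24} has two parts. The identity $\partial^2=0$ is checked
by expanding nested braces into seven families of terms and cancelling them. For
the homology, a weighted path order on trees is introduced, and the argument is
then referred to the homotopy constructed by Wang and Zhou \cite{WZ24} for
Rota-Baxter algebras. That construction was inspired by the resolutions of
Dotsenko and Khoroshkin \cite{DK13}, and \cite{WZ24} also records a second proof
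in the Rota-Baxter case, due to Dotsenko and based on \cite{DK13}. More recently,
Chen, Wang and Zhou \cite{CWZ26} treated Rota-Baxter Lie algebras by algebraic
Morse theory.

In this paper we replace both parts by short direct arguments. For the first,
collect the generators into two series, $x$ for the products and $y$ for the
operators. Up to sign, $\partial y$ is the remainder of
$x\circ(\lambda\Id+y)$ on division by $\lambda+y\{-\}$. It follows that
$\partial^2y$ is both divisible by $\lambda+y\{-\}$ and independent of $\lambda$,
hence zero. For the second, write trees in postfix notation and replace each
generator by a word $m\cdots m$ or $PmP\cdots mP$. The trees giving a fixed word
correspond to the sets of occurrences of $mm$ and $PmP$ in it. Modulo
lexicographically smaller words, the differential removes one occurrence at a
time, and the homology is then immediate.

The parameter $\lambda$ is suggested by the deformations of \cite{CGM00}; a
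related morphism condition, without a parameter, is used in \cite{BBZ26} to
define Nijenhuis operators on $L_\infty$-algebras. The reduction to monomial
relations, and the complexes of subsets that result, are ideas of Dotsenko and
Khoroshkin \cite[Section 2]{DK13}. Our leading terms are the mirror images of
those in \cite{SWZZ24,WZ24}. What we contribute is the division argument and the
encoding by words, which makes the reduction elementary. No result of the papers
above is used in the proof, and neither Gr\"obner bases nor Morse theory is needed.

The paper has three sections. Section~\ref{Sec: definitions} contains the
definitions, Section~\ref{Sec: differential} shows that $\partial^2=0$, and
Section~\ref{Sec: minimal model} proves the main result,
Theorem~\ref{Thm: main}.

We work over a field $\bfk$ of arbitrary characteristic. Operads are
nonsymmetric and have no operations of arity $0$. Gradings are homological and
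the Koszul sign rule is in force. Our reference for operads is \cite{LV12}.

\section{The operads for Nijenhuis and homotopy Nijenhuis associative algebras}
\label{Sec: definitions}

In this section, we fix the objects that appear in the theorem. The free graded
operad on a collection $M$ is denoted by $\mathcal F(M)$.

\begin{defn}\label{Def: NjA}
The operad $\NjA$ is the quotient of $\mathcal F(\bfk m\oplus\bfk P)$, with $m$
binary and $P$ unary, both of degree $0$, by the ideal generated by
$m\circ_1m-m\circ_2m$ and
\[
(m\circ_1P)\circ_2P-P\circ_1(m\circ_1P)-P\circ_1(m\circ_2P)+P\circ_1(P\circ_1m).
\]
\end{defn}

\begin{defn}\cite[Section 4.1]{SWZZ24}\label{Def: NjA infty}
Let $\NjA_\infty$ be the free graded operad on generators $m_n$ ($n\geqslant2$)
and $P_n$ ($n\geqslant1$) of arity $n$, with $|m_n|=n-2$ and $|P_n|=n-1$. It
carries the derivation $\partial$ of degree $-1$ given by
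\begin{align}
\partial m_n&=\sum_{j=2}^{n-1}\sum_{i=1}^{n-j+1}(-1)^{i+j(n-i)}\,
 m_{n-j+1}\circ_im_j,\label{Eq: dm}\\
\partial P_n&=\sum(-1)^{\alpha}\,
 P_{r_1}\circ_{i_1}\big(P_{r_2}\circ_{i_2}(\cdots(P_{r_t}\circ_{i_t}Q)\cdots)\big).
 \label{Eq: dP}
\end{align}
The sum in \eqref{Eq: dP} runs over
\begin{gather*}
p\geqslant2,\qquad 0\leqslant t\leqslant p,\qquad
r_1+\dots+r_p=n\ \text{ with all } r_q\geqslant1,\\
1\leqslant i_q\leqslant r_q\ \text{ for } q\leqslant t,\qquad
1\leqslant k_{t+1}<\dots<k_p\leqslant p.
\end{gather*}
The element $Q$ is obtained by grafting $P_{r_{t+1}},\dots,P_{r_p}$, in this
order, on the inputs $k_{t+1},\dots,k_p$ of $m_p$, and
\[
\alpha=1+\sum_{q=1}^t\big(i_q+(r_q-i_q)(r_{q+1}+\dots+r_p-q)\big)
 +\sum_{q=t+1}^p(k_q-p)(r_q-1).
\]
\end{defn}

In \cite{SWZZ24}, this operad is presented as the cobar construction of a
homotopy cooperad, the Koszul dual of $\NjA$. The homotopy cooperad axioms are
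equivalent to $\partial^2=0$, which we do not assume.

\begin{defn}\cite{DCV13}\label{Def: minimal}
A \textit{minimal model} of an operad $\mathcal P$ is a dg operad
$(\mathcal F(M),\partial)$, with a surjective quasi-isomorphism onto
$\mathcal P$, such that
\begin{enumerate}
\item $\partial(M)$ is spanned by trees with at least two vertices;
\item $M=\bigoplus_{i\geqslant1}M_{(i)}$ with
$\partial(M_{(k+1)})\subset\mathcal F(M_{(1)}\oplus\dots\oplus M_{(k)})$ for all
$k\geqslant 1$.
\end{enumerate}
\end{defn}

\section{The differential of the operad for homotopy Nijenhuis associative algebras}
\label{Sec: differential}

In this section, we prove that $\partial^2=0$.

\subsection{Removing the signs}\

As in \cite[Section 3]{SWZZ24}, we begin with a shift of degrees. Let $\calo$ be
the free graded operad on generators $x_n$ ($n\geqslant2$) of degree $-1$ and
$y_n$ ($n\geqslant1$) of degree $0$, the index being the arity. Put
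$x=\sum x_n$ and $y=\sum y_n$ in $\prod_n\calo(n)$. The brace
$f\{g_1,\dots,g_k\}$ of \cite{GV95} is the sum of all graftings of
$g_1,\dots,g_k$, from left to right, on distinct inputs of $f$. Set
\[
L(g)=y\{g\},\qquad
c_t=\sum_{p\geqslant\max(2,t)}x_p\{\underbrace{y,\dots,y}_{p-t}\}
\quad(t\geqslant0),
\]
and define a derivation of $\calo$, arity by arity, by
\begin{equation}\label{Eq: dxy}
\partial x=-x\{x\},\qquad \partial y=-\sum_{t\geqslant0}(-L)^tc_t.
\end{equation}
Since $c_t$ lives in arities at least $t$ and $L$ does not lower arity, such
sums over $t$ are finite in each arity.

The operadic suspension of $\calo$ has components $\calo(n)\ot\bfk\varepsilon_n$,
where $|\varepsilon_n|=n-1$, with $\partial(f\ot\varepsilon_n)=\partial f\ot\varepsilon_n$ and
\[
(f\ot\varepsilon_a)\circ_i(g\ot\varepsilon_b)
=(-1)^{(a-1)|g|+(b-1)(a-i)}(f\circ_ig)\ot\varepsilon_{a+b-1}.
\]

\begin{lem}\label{Lem: suspension}
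Setting $m_n=x_n\ot\varepsilon_n$ and $P_n=y_n\ot\varepsilon_n$ identifies
$(\NjA_\infty,\partial)$ with the operadic suspension of $(\calo,\partial)$.
\end{lem}

\begin{proof}
The suspension is free on these elements, and \eqref{Eq: dxy} involves the same
trees as \eqref{Eq: dm} and \eqref{Eq: dP}. We compare exponents of $-1$ modulo
$2$. The composition $m_{n-j+1}\circ_im_j$ contributes
$(n-j)+(j-1)(n-j+1-i)\equiv1+i+j(n-i)$, which gives \eqref{Eq: dm}.

In \eqref{Eq: dP}, grafting $P_{r_q}$ for $q>t$ contributes $(r_q-1)(p-k_q)$.
For $q\leqslant t$, the element grafted on $P_{r_q}$ has degree $-1$ in $\calo$
and arity $s+q$, where $s=r_{q+1}+\dots+r_p$. It contributes
\[
(r_q-1)+(s+q-1)(r_q-i_q)\equiv1+i_q+(r_q-i_q)(s-q).
\]
The total is $\alpha+t+1$, and the coefficient in \eqref{Eq: dxy} is $(-1)^{t+1}$.
\end{proof}

\subsection{The differential as a remainder}\

Let $\lambda$ be a variable of degree $0$ with $\partial\lambda=0$. We compute in
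$\prod_n\calo(n)[\lambda]$, and put
\[
F=\lambda\Id+y,\qquad\text{so that}\qquad F\{g\}=(\lambda+L)g.
\]
Write $f\circ F$ for the result of grafting $F$ on every input of $f$. Write
$f\circ(F;g)$ for the sum of all ways of grafting $g$ on one input of $f$ and $F$
on the others. As $F$ has degree $0$, the operad axioms and the Leibniz rule give
\begin{gather*}
(f\circ F)\{g\}=f\circ(F;F\{g\}),\qquad (f\{g\})\circ F=f\circ(F;g\circ F),\\
\partial(f\circ F)=(\partial f)\circ F+(-1)^{|f|}f\circ(F;\partial F).
\end{gather*}
For $g$ of odd degree we also have $(f\{g\})\{g\}=f\{g\{g\}\}$, because the terms
with the two copies of $g$ on different inputs of $f$ cancel in pairs.

\begin{prop}\label{Prop: square zero}
We have $\partial^2=0$ on $\calo$, and therefore on $\NjA_\infty$.
\end{prop}

\begin{proof}
Since $\partial^2$ is a derivation, it is enough to evaluate it on $x$ and $y$.
First, $\partial^2x=(x\{x\})\{x\}-x\{x\{x\}\}=0$.

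Next, $x\circ F=\sum_t\lambda^tc_t$. We divide by $\lambda+L$: the element
\[
z=\sum_{t\geqslant1}\ \sum_{a+b=t-1}\lambda^a(-L)^bc_t
\]
has degree $-1$ and satisfies
$(\lambda+L)z=\sum_t\big(\lambda^t-(-L)^t\big)c_t=x\circ F+\partial y$.
As $\partial F=\partial y$, this says that
\begin{equation}\label{Eq: division}
\partial F=F\{z\}-x\circ F.
\end{equation}
By \eqref{Eq: division} and the rules above,
\begin{align*}
\partial(F\{z\})&=(\partial F)\{z\}+F\{\partial z\}
 =F\{z\{z\}+\partial z\}-x\circ(F;F\{z\}),\\
\partial(x\circ F)&=-x\circ(F;x\circ F)-x\circ(F;\partial F)=-x\circ(F;F\{z\}).
\end{align*}
Subtracting, we obtain $\partial^2y=(\lambda+L)\kappa$ with
$\kappa=\partial z+z\{z\}$.

Suppose that $\kappa\neq0$, and let $\kappa_n$ be its nonzero component of least
arity. Then $\partial^2y_n=\lambda\kappa_n+y_1\circ_1\kappa_n$ is a polynomial of
positive degree in $\lambda$. But $\partial^2y_n$ does not involve $\lambda$.
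Hence $\kappa=0$ and $\partial^2y=0$.
\end{proof}

\begin{remark}
The equations $\kappa=0$ and \eqref{Eq: division} say that $z$ is an
$A_\infty$-structure and that $\lambda\Id+y$ is an $A_\infty$-morphism from $z$
to $x$. In arity $2$, the quotient $z$ corresponds to the familiar product
$\lambda ab+P(a)b+aP(b)-P(ab)$.
\end{remark}

\section{The minimal model of the operad for Nijenhuis associative algebras}
\label{Sec: minimal model}

In this section, we compute the homology of $\NjA_\infty$. From now on the signs
in \eqref{Eq: dm} and \eqref{Eq: dP} play no role. We abbreviate $m=m_2$ and
$P=P_1$.

\subsection{Tree monomials as words}\

The operad $\NjA_\infty$ has a basis of \textit{tree monomials}, that is, planar
rooted trees with vertices labelled by generators; we fix the sign of each one
arbitrarily. We write them in postfix (reverse Polish) notation. The trivial tree
is the letter $\lf$, and the tree with root $g$ and branches $T_1,\dots,T_n$ is
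the word $T_1\cdots T_n\,g$. Thus the stars are the leaves, and
\emph{every tree monomial begins with a star}. For example,
\begin{equation}\label{Eq: low degrees}
\begin{aligned}
\partial m_3&=\lf\lf\lf mm-\lf\lf m\lf m,\\
\partial P_2&=\lf\lf PmP-\lf\lf mPP+\lf P\lf mP-\lf P\lf Pm.
\end{aligned}
\end{equation}

Give $\lf$ the height $1$ and a generator of arity $n$ the height $1-n$, and
extend additively to words. A word represents a tree, necessarily unique, exactly
when it has height $1$ and all its nonempty prefixes have positive height.
Indeed, when the word is read from left to right, the height counts the trees
assembled so far.

\begin{defn}
The \textit{expansion} $e(T)$ of a word $T$ is obtained by the substitutions
\[
e(\lf)=\lf,\qquad e(m_n)=m^{n-1},\qquad e(P_n)=P(mP)^{n-1}.
\]
For a word $w$ in the letters $\lf,m,P$, let $D(w)$ be the set of occurrences of
$mm$ and of $PmP$ as strings of consecutive letters of $w$.
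\end{defn}

The expansion of a letter has the same height as that letter, and $m,P$ have
nonpositive heights. Hence $T$ is a tree monomial if and only if $e(T)$ is one.

Let $w$ be a tree monomial in $m$ and $P$, and let $I\subseteq D(w)$. Glue
together the letters of each occurrence belonging to $I$. An occurrence of $mm$
never meets an occurrence of $PmP$, so $w$ is cut into blocks of the forms $\lf$,
$e(m_n)$ and $e(P_n)$. Replacing these blocks by $\lf$, $m_n$ and $P_n$ gives a
tree monomial $w_I$.

\begin{lem}\label{Lem: subsets}
The map $I\mapsto w_I$ is a bijection from the subsets of $D(w)$ to the tree
monomials with expansion $w$. The degree of $w_I$ is the cardinality of $I$.
\end{lem}

\begin{proof}
A tree monomial with expansion $w$ is the same as a cutting of $w$ into blocks
of the above forms. The block $e(m_n)$ is held together by its $n-2$ occurrences
of $mm$, and $e(P_n)$ by its $n-1$ occurrences of $PmP$. All of them are needed,
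since two adjacent letters lie together in at most one occurrence. So each
cutting comes from exactly one $I$, namely the set of occurrences contained in a
block. Finally, $n-2=|m_n|$ and $n-1=|P_n|$.
\end{proof}

\subsection{The leading terms}\

We compare words in $\lf,m,P$ of equal length lexicographically, with
\[
\lf>P>m.
\]

\begin{lem}\label{Lem: leading}
For $w$ and $I$ as above,
\[
\partial w_I=\sum_{d\in I}\pm\,w_{I\setminus\{d\}}+R,
\]
where $R$ is a linear combination of tree monomials whose expansions are
rearrangements of $w$ strictly smaller than $w$.
\end{lem}

\begin{proof}
Suppose first that $w_I=\lf^ng$ is a single generator $g$ of arity $n$, and let
$S$ be a term of $\partial g$. Then $e(S)$ is a rearrangement of $w=\lf^ne(g)$:
both have $n$ stars and $n-1$ letters $m$, and the number of letters $P$ is $0$
for $g=m_n$ and $r_1+\dots+r_p=n$ for $g=P_n$.

If $S$ does not begin with $\lf^n$, then $e(S)<w$. Otherwise all the vertices of
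$S$ lie on the path from the root to the last leaf. In \eqref{Eq: dm} this forces
$i=n-j+1$. In \eqref{Eq: dP} it forces $i_q=r_q$ for all $q\leqslant t$, and either
$t=p$, or $t=p-1$ and $k_p=p$. The remaining terms are therefore the following,
each occurring once with coefficient $\pm1$.
\begin{enumerate}
\item $g=m_n$ and $S=\lf^n\,m_j\,m_{n-j+1}$. Here $e(S)=w$.
\item $g=P_n$ and $S=\lf^n\,P_{r_2}\,m\,P_{r_1}$. Here $e(S)=w$.
\item $g=P_n$ and $S=\lf^n\,P_{r_p}\,m_p\,P_{r_{p-1}}\cdots P_{r_1}$ with
$p\geqslant3$. After the common prefix $\lf^ne(P_{r_p})\,m$, the word $e(S)$ has
$m$ where $w$ has $P$. So $e(S)<w$.
\item $g=P_n$ and $S=\lf^n\,m_p\,P_{r_p}\cdots P_{r_1}$. After $\lf^n$, the word
$e(S)$ has $m$ where $w$ has $P$. So $e(S)<w$.
\end{enumerate}
The terms (i) and (ii) are precisely those obtained by ungluing one occurrence
in the block $e(g)$. This proves the lemma for a generator.

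In general, $\partial w_I$ is a signed sum over the vertices of $w_I$. Given a
vertex $g$ with branches $T_1,\dots,T_n$, write $w_I=A\,T_1\cdots T_n\,g\,B$. This
vertex contributes the terms $\pm A\,S(T_1,\dots,T_n)\,B$, where $S$ is a term of
$\partial g$ and $T_k$ is substituted for its $k$-th star. The terms (i) and (ii)
give $\pm w_{I\setminus\{d\}}$, once for each $d\in I$ lying in the block $e(g)$.

For every other $S$ we have $e(S)<\lf^ne(g)$. Substituting $e(T_k)$ for the
$k$-th star on both sides preserves this inequality: the common prefix remains
common, and the two letters following it are unchanged, because each $e(T_k)$
begins with a star. Adding the prefix $e(A)$ and the suffix $e(B)$ preserves it
as well. Hence these terms belong to $R$.
\end{proof}

\subsection{The minimal model}\

We can now prove the main result, which is \cite[Theorem 4.4]{SWZZ24} when
$\bfk$ has characteristic $0$.

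\begin{thm}\label{Thm: main}
The pair $(\NjA_\infty,\partial)$ is a dg operad. With the morphism
$\phi:\NjA_\infty\to\NjA$ sending $m_2$ to $m$, $P_1$ to $P$ and the other
generators to $0$, it is a minimal model of $\NjA$.
\end{thm}

\begin{proof}
The first assertion is Proposition~\ref{Prop: square zero}. Condition (i) of
Definition~\ref{Def: minimal} is visible in \eqref{Eq: dm} and \eqref{Eq: dP}, and
so is condition (ii) if we take $M_{(i)}=\bfk P_i\oplus\bfk m_{i+1}$.

The degree $0$ part of $\NjA_\infty$ is the free operad on $m$ and $P$. A tree
monomial of degree $1$ has one vertex labelled $m_3$ or $P_2$, and all its other
vertices have degree $0$. So the boundaries of degree $0$ form the ideal generated
by $\partial m_3$ and $\partial P_2$. By \eqref{Eq: low degrees}, these are the
negatives of the relations in Definition~\ref{Def: NjA}. Thus $\phi$ is a
surjective morphism of dg operads and induces $\rmH_0(\NjA_\infty)\cong\NjA$.

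It remains to show that $\rmH_i(\NjA_\infty)=0$ for $i\geqslant1$. By
Lemma~\ref{Lem: leading}, $\NjA_\infty$ is a direct sum of subcomplexes, indexed
by the numbers of letters $\lf$, $m$ and $P$ in the expansion. Only finitely many
expansions occur in each summand. By the same lemma, the tree monomials with
expansion at most $w$ span a subcomplex of the summand. We obtain a finite
filtration, and by the long exact sequences in homology it suffices to treat its
successive quotients. By Lemmas~\ref{Lem: subsets} and~\ref{Lem: leading}, the
quotient $K_w$ indexed by $w$ has basis $\{w_I\}_{I\subseteq D(w)}$ and
differential
\[
\bar\partial w_I=\sum_{d\in I}\pm\,w_{I\setminus\{d\}}.
\]

If $D(w)$ is empty, then $K_w$ is concentrated in degree $0$. Otherwise, choose
$d\in D(w)$ and write $K_w=K'\oplus K''$, where $K'$ is spanned by the $w_I$ with
$d\notin I$ and $K''$ by those with $d\in I$. The component $\theta:K''\to K'$ of
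$\bar\partial$ sends $w_I$ to $\pm w_{I\setminus\{d\}}$, so it is bijective. Given
a cycle $c$, the surjectivity of $\theta$ provides $u\in K''$ such that
$c-\bar\partial u\in K''$. This difference is a cycle, hence is killed by
$\theta$, hence is zero. Therefore $K_w$ is acyclic.

In both cases $\rmH_i(K_w)=0$ for $i\geqslant1$, and the proof is complete.
\end{proof}

\end{document}
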